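# Unbounded collisional lifetime of chiral D-band atoms in a flattened triangular optical lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Two-body collisions limit a D-band condensate in a triangular lattice of tubes to a few milliseconds, and the lifetime peaks at an optimal lattice depth. We show analytically that this limit can be removed while the atoms remain free along the tubes. For the state used in experiments, the golden-rule lifetime is bounded over all depths and falls as $V_0^{-1}$ at large depth $V_0$. It instead grows without bound if the condensate has the chiral form $d+id$ and the wells are harder than harmonic, and neither condition suffices alone. In a two-colour lattice the growth is $V_0^{5/4}$, with a coefficient that we obtain in closed form. Tuning two further parameters cancels every open on-site channel exactly, giving a lifetime of at least $e^{c\sqrt{V_0}}$. These results include all Bloch bands. In a finite-band model we also bound the many-body depletion, without expanding in the interaction and uniformly in the atom number.

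## 1. Introduction

Higher bands of optical lattices give cold atoms an orbital degree of freedom, which is useful for interferometry and quantum simulation. Their main drawback is collisional relaxation. Zhai et al. derived the two-body loss of a D-band condensate in a one-dimensional lattice [1]. Guo et al. found that decay of both atoms to the S band dominates in the triangular lattice at experimental depths [2]. Shui et al. then showed, by experiment and numerical calculation, that the lifetime in this lattice peaks near $V_0=4.1\,E_r$ [3]. Later work examined strongly interacting D-band molecules [4].

Several ways of slowing band relaxation are known. Anharmonicity can detune the decay channels when all three directions are confined [5,6], but in tubes the axial motion absorbs any released energy. Double-well lattices reduce the overlap with the lowest band or mismatch the band gaps [7,8], and spin can play the role of the sublattice [9]. Nuske et al. showed that chiral order makes a second-band condensate dark in a four-band model of a bipartite lattice [10]. To our knowledge, no scheme gives an unbounded D-band lifetime in a lattice of tubes with one well per cell, where the S and D orbitals overlap strongly.

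In this work we give such a scheme. It borrows an idea from vortex physics: a multiply quantized vortex minimizes the rotating-frame energy of a weakly interacting gas in a trap steeper than harmonic [11,12]. We place a doubly quantized vortex in each tube. The lattice has only sixfold symmetry, so the vortex can still decay. We calculate this decay and show how to cancel it. The resulting lifetime exceeds the optimum of Ref. [3] by a factor that grows without bound with depth. All results are analytical.

Section 2 derives the loss coefficient and its deep-lattice form, and Sec. 3 specifies the lattices. Section 4 contains the lifetime results. Section 5 treats many-body dynamics and practical limits, and Sec. 6 concludes.

## 2. Theoretical model for the lifetime

### 2.1 Loss coefficient

Let $\mathbf b_1,\mathbf b_2,\mathbf b_3$ be the reciprocal vectors at $120^\circ$, of length $G=2\sqrt3\pi/\lambda$. We measure lengths in $1/G$ and energies in $E_G=\hbar^2G^2/2m=3E_r$. The in-plane Hamiltonian is

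$$h=-\nabla^2+sW(\mathbf r),\tag{1}$$

where $s\propto V_0$ is the depth. The cell area is $A=8\pi^2/\sqrt3$, and motion along $z$ is free. Bloch functions $\psi_{n\mathbf q}$, with energies $E_n(\mathbf q)$, are normalized on one cell.

The condensate occupies a $\Gamma$-point state $\psi_D$ of energy $E_D$. Define

$$M_{nn'}(\mathbf q)=\int_{\rm cell}\psi^*_{n\mathbf q}\psi^*_{n',-\mathbf q}\psi_D^2\,d^2r,\qquad \Delta_{nn'}(\mathbf q)=2E_D-E_n(\mathbf q)-E_{n'}(-\mathbf q).$$

We treat the contact interaction $g=4\pi\hbar^2a_s/m$ by the golden rule, as in Refs. [1–3]. In physical units, take $\mathcal N$ atoms in $\mathcal N_t$ tubes of length $L$. The matrix element for emitting a pair is $g\mathcal NM_{nn'}/(\mathcal N_tL)$. Each pair removes two atoms, so the atom loss is the sum of the rates over ordered pairs. The sum over axial momenta gives the density of states $Lm/(2\pi\hbar^2k_z)$, with $k_z=G\sqrt{\Delta/2}$.

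The mean density therefore obeys $\dot n_D=-Kn_D^2$, where in our units

$$\frac K{K_0}=2\sqrt2\,\pi A\sum_{n,n'}{}'\left\langle\frac{|M_{nn'}|^2\,\Theta(\Delta_{nn'})}{\sqrt{\Delta_{nn'}}}\right\rangle_{\mathbf q},\qquad K_0=\frac{8\pi a_s^2\hbar G}{m}.\tag{2}$$

The brackets average over the Brillouin zone. As in Ref. [3], the prime omits processes that leave both atoms in the D band. If $\psi_D$ belongs to a doublet, the D band means the two bands that meet there. Scattering within the doublet is covered in Sec. 5.1.

The $1/e$ lifetime is $\tau_D=(e-1)/(Kn_0)$. We compare lifetimes at equal initial mean density $n_0$.

### 2.2 Deep lattices

We consider smooth potentials $W\ge0$ that have the full symmetry of the triangular lattice and vanish only at its sites. Near a site,

$$W=w_2r^2+w_4r^4+w_6r^6+w_8r^8+(\gamma_6r^6+\gamma_8r^8)\cos6\theta+O(r^{10}),\qquad w_2>0 .$$

Put $\omega=2\sqrt{sw_2}$ and $\alpha=w_4/w_2$, and assume $\alpha\ne0$. We call the wells *hard* if $\alpha>0$ and *soft* if $\alpha<0$. With $\rho=r\sqrt{\omega/2}$,

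$$\frac h\omega=\frac{-\nabla_\rho^2+\rho^2}{2}+\frac{\alpha}{\omega}\rho^4+(\eta_6\rho^6+\eta_8\rho^8)\cos6\theta+\cdots,\qquad \eta_6=\frac{2\gamma_6}{w_2\omega^2},\quad\eta_8=\frac{4\gamma_8}{w_2\omega^3}.\tag{3}$$

The omitted terms are isotropic and $O(\omega^{-2})$, or anisotropic and $O(\omega^{-4})$.

Define the *single well* by restricting $h$, with Dirichlet conditions, to a disc around one site whose diameter is less than the lattice spacing. We use two standard semiclassical results for $\omega\to\infty$ [13–15].

**(a)** Below any fixed multiple of $\omega$, the Bloch energies equal the single-well levels up to $O(e^{-c\omega})$, uniformly in $\mathbf q$. Suppose a group of levels is separated from the others by a gap bounded below. Its Bloch eigenspace then equals, to the same accuracy, the span of the Bloch sums of the single-well eigenfunctions.

**(b)** The single-well levels and eigenfunctions have asymptotic expansions in $1/\omega$, given by Rayleigh–Schrödinger perturbation theory for Eq. (3).

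Both results are uniform on compact smooth families of $W$. The eigenvalue equation extends the error estimates from $L^2$ to $H^1$, and hence to $L^4$, which controls the overlaps. Throughout, $c$ and $C$ denote positive constants independent of depth.

Label the oscillator states by shell $N$ and angular momentum $l=-N,-N+2,\dots,N$. By (b),

$$\varepsilon_{N,l}=(N+1)\omega+\alpha Q_{N,l}+O(\omega^{-1}),\qquad Q_{N,l}=\langle\rho^4\rangle=\tfrac12\left[3(N+1)^2-l^2+1\right].\tag{4}$$

The condensates of interest lie in shell 2, whose splitting was studied in Ref. [16]. Since $Q_{2,0}=14$ and $Q_{2,\pm2}=12$, the fourth band at $\Gamma$ is the round state $(2,0)$ for soft wells. For hard wells it is the doublet $d_\pm=(2,\pm2)$.

For large $\omega$, final pairs with $N_1+N_2\ge5$ are closed and those with $N_1+N_2\le3$ are open. When $N_1+N_2=4$, the quartic term decides:

$$\Delta=\alpha\,(2Q_D-Q_1-Q_2)+O(\omega^{-1}).$$

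**Table 1.** All pairs with $N_1+N_2=4$, labelled by $(N,\lvert l\rvert)$.

| Pair | $Q_1+Q_2$ | Pair | $Q_1+Q_2$ |
|---|---|---|---|
| (2,2)+(2,2) | 24 | (1,1)+(3,1) | 30 |
| (2,2)+(2,0) | 26 | (0,0)+(4,4) | 32 |
| (1,1)+(3,3) | 26 | (0,0)+(4,2) | 38 |
| (2,0)+(2,0) | 28 | (0,0)+(4,0) | 40 |

The values 24 and 28 each occur once. Hence every channel retained in Eq. (2) has $|\Delta|\ge c$, and no threshold singularity arises.

The sum of $|M|^2$ over two groups of levels is independent of the basis within each group. We may therefore apply (a) group by group. Write the single-well functions as $\sqrt{\omega/2\pi}\,P_\mu e^{-\xi/2}$, with $\xi=\rho^2$. Then

$$\frac K{K_0}=\frac{4\sqrt2\,\pi}{\sqrt3}\,\omega^2\sum_{\mu,\nu\ {\rm open}}{}'\frac{|\Lambda_{\mu\nu}|^2}{\sqrt{\Delta_{\mu\nu}}}+O(e^{-c\omega}),\qquad \Lambda_{\mu\nu}=\int_0^\infty e^{-2\xi}\langle P_\mu^*P_\nu^*P_D^2\rangle_\theta\,d\xi ,\tag{5}$$

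where $\langle\cdot\rangle_\theta$ is the angular average. Sixfold symmetry makes $\Lambda_{\mu\nu}$ vanish exactly unless total angular momentum is conserved modulo 6. Every integral below follows from $\int_0^\infty\xi^ke^{-2\xi}d\xi=k!/2^{k+1}$.

## 3. Lattice description

The ordinary triangular lattice is

$$W_0=\sum_{j=1}^3(1-\cos\mathbf b_j\!\cdot\!\mathbf r).$$

Here $s=V_0/6E_r$ if each cosine has amplitude $V_0/2$. With $\theta$ measured from $\mathbf b_1$, Taylor expansion gives

$$w_2=\tfrac34,\qquad\alpha=-\tfrac1{16},\qquad\gamma_6=\tfrac1{7680},\qquad\gamma_8=-\tfrac1{215040}.$$

Its wells are soft.

A second triangular lattice at half the wavelength, with the opposite light shift, flattens the bottom of each well:

$$W_\beta=\sum_{j=1}^3\left[(1-\cos\mathbf b_j\!\cdot\!\mathbf r)-\beta(1-\cos2\mathbf b_j\!\cdot\!\mathbf r)\right].\tag{6}$$

Triangular superlattices with this wavelength ratio have been built [17]. For $0\le\beta<1/4$ we have $W_\beta\ge(1-4\beta)W_0$, so the zeros remain at the sites. The parameters are

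$$\omega^2=3s(1-4\beta),\qquad\alpha=\frac{16\beta-1}{16(1-4\beta)},\qquad\eta_6=\frac{1-64\beta}{2880(1-4\beta)\,\omega^2}.\tag{7}$$

The wells are hard for $1/16<\beta<1/4$.

To control the anisotropy, we also use

$$W_{x,y}=W_0+\tfrac14W_0^2+xW_1+yW_0W_1,\qquad W_1=\prod_{j=1}^3(1-\cos\mathbf b_j\!\cdot\!\mathbf r).\tag{8}$$

This potential contains only reciprocal vectors of length at most $3G$. Since $W_1=\frac1{256}r^6(1+\cos6\theta)(1-r^2/8)+O(r^{10})$, it has $w_2=3/4$, $\alpha=1/8$, and

$$\gamma_6=\frac1{7680}+\frac x{256},\qquad\gamma_8=-\frac1{215040}+\frac1{20480}-\frac x{2048}+\frac{3y}{1024}.\tag{9}$$

Both coefficients vanish at $(x_0,y_0)=(-1/30,-13/630)$. The inequalities $W_0\le9/2$ and $W_1\le W_0^3/27$ give $W_{x,y}\ge W_0/2$ near that point, and also at $(x_0,0)$.

## 4. Results

### 4.1 Lifetime of the round state in soft wells

The symmetric pulses of Ref. [3] load the first excited fully symmetric state at $\Gamma$. At large depth this is $(2,0)$, with $P_D=1-\xi$ at leading order.

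For $\alpha<0$, Table 1 and the selection rule leave two open channels with $N_1+N_2=4$. Their overlaps are, up to $O(\omega^{-1})$,

$$\Lambda_{(1,1),(3,-1)}=\frac1{\sqrt2}\int_0^\infty\xi(2-\xi)(1-\xi)^2e^{-2\xi}d\xi=0,$$

$$\Lambda_{(0,0),(4,0)}=\int_0^\infty\left(1-2\xi+\tfrac12\xi^2\right)(1-\xi)^2e^{-2\xi}d\xi=\frac18 .$$

The second channel has $\Delta=12|\alpha|+O(\omega^{-1})$ and occurs in two orders. All channels with $N_1+N_2\le3$ have $\Delta\ge c\omega$. Equation (5) gives

$$\frac K{K_0}=\frac{\sqrt2\,\pi}{48\sqrt{|\alpha|}}\,\omega^2+O(\omega^{3/2}).\tag{10}$$

For $W_0$ the leading term is $\sqrt2\,\pi s/4$, so $\tau_D\propto V_0^{-1}$. At large depth a near-resonant channel thus overtakes the decay into two S atoms.

The loss is also bounded below on any interval $0\le s\le s_1$. The lowest Bloch function at $\Gamma$ is simple and strictly positive. By continuity and compactness, $|\psi_{1\mathbf q}|^2\ge c$ and $c\le\Delta_{11}\le C$ on a fixed neighbourhood of $\mathbf q=0$. Choose $\psi_{1,-\mathbf q}=\psi_{1\mathbf q}^*$. Because $\psi_D$ is real,

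$$M_{11}(\mathbf q)=\int_{\rm cell}|\psi_{1\mathbf q}|^2\psi_D^2\,d^2r\ge c$$

on that neighbourhood, and hence $K\ge cK_0$.

Together with Eq. (10), this shows that **the lifetime in the ordinary lattice is bounded over all depths, and its supremum is set by a bounded range of depths.** The argument does not locate the optimum found in Ref. [3].

### 4.2 Lifetime of the chiral state in hard wells

We first check that neither chirality nor hardness suffices alone. Put $\zeta=\rho e^{i\theta}$. A general doublet state has $P_D=(c_+\zeta^2+c_-\bar\zeta^2)/\sqrt2$ at leading order, with $|c_+|^2+|c_-|^2=1$.

For soft wells, the channels $(0,0)+(4,\pm4)$ are open, with $\Delta\simeq8|\alpha|$ and $\Lambda\simeq\sqrt6\,c_\pm^2/32$. Every doublet state therefore has $K\ge c\omega^2K_0$, even a purely chiral one.

For either sign of $\alpha$, decay into two S atoms has $\Delta\simeq4\omega$. Its overlap tends to $1/4$ for the round state and to $c_+c_-/4$ for the doublet. Thus $K\ge c\omega^{3/2}K_0$ unless the state is $d_+$ or $d_-$.

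Now take $\alpha>0$ and $\psi_D=d_+$. The initial pair has the smallest entry in Table 1, so **all other pairs with $N_1+N_2=4$ are closed**.

The open pairs have $|l_1+l_2|\le3$, while the selection rule requires $l_1+l_2\equiv4\pmod6$. This forces $l_1+l_2=-2$ and $N_1+N_2=2$. Only two channels survive, both with $\Delta=2\omega+O(1)$:

$$d_+d_+\to(1,-1)+(1,-1),\qquad d_+d_+\to(0,0)+(2,-2).$$

Call their overlaps $\Lambda_{pp}$ and $\Lambda_{sd}$. Each transfers six units of angular momentum to the lattice, so each vanishes in a circular well.

Let $\chi_l$ be the function $P$ of the exact single-well state $(l,l)$, for $l=0,1,2$. Time reversal gives

$$\Lambda_{pp}=\int_0^\infty e^{-2\xi}\langle\chi_1^2\chi_2^2\rangle_\theta\,d\xi,\qquad\Lambda_{sd}=\int_0^\infty e^{-2\xi}\langle\chi_0\chi_2^3\rangle_\theta\,d\xi .\tag{11}$$

Each of these states is the only one in its shell with its value of $l$ modulo 6. Nondegenerate perturbation theory therefore applies, starting from $\chi_l=\zeta^l/\sqrt{l!}$.

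The anisotropic perturbations in Eq. (3) have the form $\frac12\eta\,\xi^\sigma(\zeta^6+\bar\zeta^6)$, with $\sigma=0$ for $\eta_6$ and $\sigma=1$ for $\eta_8$. At first order, only the $\bar\zeta^6$ part survives the angular average in Eq. (11). Write the correction it produces as

$$\delta\chi_l=-\frac{\eta}{2\sqrt{l!}}\,\bar\zeta^{\,6-l}F_l(\xi).$$

On the functions $P$, the oscillator Hamiltonian acts as $1+\zeta\partial_\zeta+\bar\zeta\partial_{\bar\zeta}-2\partial_\zeta\partial_{\bar\zeta}$. The first-order equation becomes

$$-\xi F_l''+(\xi-7+l)F_l'+(3-l)F_l=\tfrac12\xi^{\,l+\sigma}.\tag{12}$$

Its normalizable solutions are the polynomials in Table 2, as substitution confirms.

**Table 2.** Solutions of Eq. (12) and the integrals $Y_l=\int_0^\infty\xi^{6-l}F_l\,e^{-2\xi}d\xi$.

| $\sigma$ | $l$ | $F_l$ | $Y_l$ |
|---|---|---|---|
| 0 | 0 | $1/6$ | $15/16$ |
| 0 | 1 | $\xi/6+1/2$ | $15/8$ |
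| 0 | 2 | $\xi^2/6+\xi+5$ | $105/16$ |
| 1 | 0 | $\xi/8+7/24$ | $525/128$ |
| 1 | 1 | $\xi^2/8+7\xi/12+7/4$ | $1155/128$ |
| 1 | 2 | $\xi^3/8+7\xi^2/8+21\xi/4+105/4$ | $4725/128$ |

Inserting the correction into each of the four factors in Eq. (11) gives

$$\Lambda_{pp}=-\tfrac{\eta}{2}(Y_1+Y_2),\qquad\sqrt2\,\Lambda_{sd}=-\tfrac{\eta}{4}(Y_0+3Y_2).$$

Adding the two perturbations, we obtain

$$\begin{pmatrix}\Lambda_{pp}\\ \sqrt2\,\Lambda_{sd}\end{pmatrix}=-\frac1{32}\begin{pmatrix}135&735\\165&3675/4\end{pmatrix}\begin{pmatrix}\eta_6\\ \eta_8\end{pmatrix}+O\!\left(|\gamma_6|\,\omega^{-3}+\omega^{-4}\right).\tag{13}$$

The remainder has this form because every nonzero term contains an anisotropic perturbation. The only omitted term of order $\omega^{-3}$ is the product of the quartic term and $\eta_6$.

The sum in Eq. (5) is $(\Lambda_{pp}^2+2\Lambda_{sd}^2)/\sqrt{2\omega}$ at leading order. Since $135^2+165^2=45450$, for $\gamma_6\neq0$ we find

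$$\boxed{\ \frac K{K_0}=\frac{22725\,\pi}{128\sqrt3}\,\eta_6^2\,\omega^{3/2}\left[1+O(\omega^{-1})\right]\ }\tag{14}$$

For the two-colour lattice with $1/16<\beta<1/4$, this reads

$$\frac K{K_0}\simeq3.88\times10^{-5}\left(\frac{64\beta-1}{1-4\beta}\right)^2\left[3s(1-4\beta)\right]^{-5/4}.\tag{15}$$

**The lifetime grows as $V_0^{5/4}$, so no finite depth is optimal.** Its ratio to the best lifetime of Sec. 4.1 diverges with the same power.

We have also obtained a classification. For fixed $W$ with $\alpha\ne0$ and a fixed choice of $\Gamma$-point eigenstate in shell 2, the lifetime is unbounded as $s\to\infty$ if and only if the wells are hard and the state is $d_+$ or $d_-$.

More generally, suppose the angular dependence of a hard well starts at order $r^{2p}$. Both overlaps are then $O(\omega^{1-p})$, so

$$K/K_0=O(s^{7/4-p}).\tag{16}$$

### 4.3 Exact cancellation of the remaining channels

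The matrix in Eq. (13) has determinant $11025/4\ne0$. This allows both overlaps to be cancelled exactly at finite depth.

Take the lattice of Eq. (8), for which $\omega=\sqrt{3s}$ is independent of $x$ and $y$. By Eq. (9), we may use $\mathbf v=(\omega\gamma_6,\gamma_8)$ as coordinates near $(x_0,y_0)$.

Complex conjugation followed by $\theta\to-\theta$ is a symmetry that preserves $l$ modulo 6. Choose each $\chi_l$ invariant under it, with positive overlap with its oscillator limit. Both $\Lambda$'s are then real. They are also continuous in $\mathbf v$, because each level is simple in its symmetry sector.

On a small fixed disc of $\mathbf v$, Eq. (13) takes the form

$$\omega^3\begin{pmatrix}\Lambda_{pp}\\ \sqrt2\,\Lambda_{sd}\end{pmatrix}=B\mathbf v+\mathbf R(\mathbf v),\qquad|\mathbf R(\mathbf v)|\le C/\omega,$$

where $B$ is a fixed invertible real matrix. For large $\omega$, the continuous map $\mathbf v\mapsto-B^{-1}\mathbf R(\mathbf v)$ sends the disc $|\mathbf v|\le C\|B^{-1}\|/\omega$ into itself. Brouwer's theorem gives a fixed point, and there $\Lambda_{pp}=\Lambda_{sd}=0$ exactly.

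The sum in Eq. (5) now vanishes. The estimate of its remainder is uniform in $(x,y)$. Thus **for every sufficiently large $s$ there are parameters $x=x_0+O(s^{-1})$ and $y=y_0+O(s^{-1/2})$ for which**

$$\boxed{\ K\le CK_0\,e^{-c\sqrt s}\ }\tag{17}$$

The lifetime is exponentially long, although the lattice has a fixed finite set of harmonics and the S–D density overlap remains of order one.

## 5. Discussion

### 5.1 Many-body lifetime and temperature

The golden rule omits Bose stimulation, secondary collisions, thermal motion, and conversion of $d_+$ into $d_-$. We now bound these effects together in a multi-orbital Hubbard model of the tubes.

Assume $\alpha>0$. In each tube, keep the shells $N\le N_c$ of the angularly averaged well, for any fixed $N_c\ge4$. In this basis $l$ is an exact label, and Eq. (4) still holds. The Hamiltonian is

$$H=\sum_{i=1}^{\mathcal N}\left(\varepsilon_i+u_i+h_{z,i}\right)+H_{\rm int}.\tag{18}$$

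Its terms are as follows:

- $\varepsilon$ is diagonal, with entries $\varepsilon_{N,l}$.
- $h_z\ge0$ describes axial motion, with or without a trap.
- $H_{\rm int}\ge0$ is any repulsive, rotation-invariant interaction within each tube, projected onto the retained orbitals. The contact interaction is an example.
- $u$ contains the anisotropy and the tunnelling.

If the anisotropy starts at $r^{2p}$, then $\|u\|\le C\omega^{2-p}$. If the well is circular throughout the disc, only tunnelling remains and $\|u\|\le Ce^{-c\omega}$.

Following the rotating-frame idea of Refs. [11,12], put $\Omega=\omega+7\alpha$ and

$$\kappa_{N,l}=\varepsilon_{N,l}-\varepsilon_{2,2}-\Omega(l-2).$$

Equation (4) gives $\kappa_{l,l}=\alpha(l-2)^2+O(\omega^{-1})$. It also gives $\kappa_{N,l}\ge\omega$ for $l<N$ and large $\omega$. Hence $\kappa=0$ on $d_+$, and $\kappa\ge\alpha/2$ on every other orbital.

Let $f(t)$ be the fraction of atoms outside $d_+$, with time in units of $\hbar/E_G$. Positivity of $h_z$ and $H_{\rm int}$ implies

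$$\mathcal E(t)\equiv\frac1{\mathcal N}\Big\langle\sum_i(\kappa_i+h_{z,i})+H_{\rm int}\Big\rangle_t\ \ge\ \frac\alpha2 f(t).$$

With $\mathcal L=\sum_il_i$, the operator in brackets equals

$$H-\sum_iu_i-\mathcal N\varepsilon_{2,2}-\Omega(\mathcal L-2\mathcal N).$$

Energy is conserved, and only $u$ fails to commute with $\mathcal L$. Therefore

$$\mathcal E(t)\le\mathcal E(0)+2\|u\|+\Omega\int_0^t\big|\langle i[u,l]\rangle_{t'}\big|\,dt',\tag{19}$$

where the last expectation uses the normalized one-body density matrix. Since $\|[u,l]\|\le2N_c\|u\|$,

$$f(t)\le\frac2\alpha\Big[\mathcal E(0)+2\|u\|\,(1+N_c\Omega t)\Big].\tag{20}$$

This holds for any atom number, any repulsion strength, and any pure or mixed initial state of finite energy.

Fix a tolerance $f_0$ and suppose $\mathcal E(0)\le\alpha f_0/4$. For large $\omega$, the depletion stays below $f_0$ for a time of at least $c\,\omega^{p-3}$. For circular wells this time is at least $e^{c\omega}$.

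The bound improves when $N_c\le5$, which allows up to 21 bands. The anisotropy then cannot connect two orbitals with $l=N$, because their angular momenta differ by less than six. The orbitals with $l<N$ have total population at most $\mathcal E/\omega$. The Cauchy–Schwarz inequality gives

$$|\langle i[u,l]\rangle|\le4N_c\|u\|\sqrt{\mathcal E/\omega}+Ce^{-c\omega}.$$

As long as $\mathcal E\le\alpha f_0/2$, the right side of Eq. (19) grows at a rate of at most $C\omega^{5/2-p}$. The guaranteed time becomes $c\,\omega^{p-5/2}$, which diverges for the two-colour lattice as well.

For a gas prepared in $d_+$, $\mathcal E(0)$ is the axial energy plus the interaction energy per atom. Temperature therefore enters the bound only as an offset, which must be small compared with $\alpha E_G$. A fraction $f_-$ of atoms with the wrong chirality adds about $4\Omega f_-$.

### 5.2 Lifetime in different lattice configurations

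**Table 3.** Lifetimes at large depth, up to constants. The first row is the round state and the others are $d_+$. The last column refers to the model of Eq. (18).

| Lattice | Golden rule, all bands | Many-body lower bound |
|---|---|---|
| $W_0$ | $s^{-1}$ | – |
| $W_\beta$ ($p=3$) | $s^{5/4}$ | $s^{1/4}$ for $N_c\le5$ |
| $W_{x_0,0}$ ($p=4$) | $\ge s^{9/4}$ | $s^{1/2}$ |
| $W_{x_0,y_0}$ ($p=5$) | $\ge s^{13/4}$ | $s$ |
| $W_{x,y}$, tuned | $\ge e^{c\sqrt s}$ | $s$ |
| Hard circular wells | $\ge e^{c\sqrt s}$ | $e^{c\sqrt s}$ |

For $^{87}$Rb at 1064 nm, $K_0\approx5\times10^{-12}\ {\rm cm^3\,s^{-1}}$. At an assumed density of $10^{14}\ {\rm cm^{-3}}$, a lifetime of 3 ms, typical of Ref. [3], corresponds to $K\approx K_0$. With $\beta=1/6$ and $s=100$, Eq. (15) gives $K\approx10^{-4}K_0$. This number is only a leading-order estimate, since we have not evaluated the constants in the error terms. The depth is also far above those used in Ref. [3].

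Symmetric pulses cannot load $d_+$. A natural alternative is to modulate the three cosines of $W_0$ as $\cos(\nu t-2\theta_j)$, where $\theta_j$ is the direction of $\mathbf b_j$. Near each site this produces a rotating quadrupole proportional to $r^2\cos(2\theta-\nu t)$, which couples S to $d_+$. The next transition, to $(4,4)$, is detuned by approximately $8\alpha$. Rotating deformations of triangular-lattice sites have been demonstrated [18].

The results have three limitations. First, the golden-rule formulas are of lowest order in $a_s$, and they require interaction shifts small compared with $\alpha E_G$. The admissible density therefore decreases with depth. Second, the many-body bound neglects higher shells and interactions between tubes, and we have not proved it for the untruncated continuum. Third, we have not included photon scattering, three-body loss or beam imbalance, which will eventually limit a real experiment.

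## 6. Conclusion

The optimal depth of the D band in a triangular lattice follows from the round orbital and the soft wells. In hard wells, a chiral D-band condensate has only two open on-site channels, and both need the weak sixfold anisotropy. Its golden-rule lifetime grows as $V_0^{5/4}$ in a two-colour lattice. Two further parameters cancel both channels and make the lifetime exponential in $\sqrt{V_0}$. In a finite-band model, energy and angular momentum also protect the many-body gas for times that diverge with depth, uniformly in the atom number.
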